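# Codes over Graphs for Private Circuit Evaluation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many random bits $n$ players need in order to compute a Boolean function with perfect privacy against any $t$ of them. For basic nonlinear functions, such as AND and majority, the known bounds differ by a polylogarithmic factor. We close this gap with a protocol described in terms of *codes over graphs*, where the messages label the edges of a complete graph and a coalition is a set of failed nodes. For every $t<n/2$, we show that a circuit with $s\geq n$ gates can be evaluated with $O(t^2s/n+t\log n)$ random bits. Conversely, for $2\leq t<n/2$, every function that depends on all of its inputs and has circuit complexity $s$ requires $\Omega(t^2+t\log n+\log s)$ random bits, even with any number of inputless helpers. Hence the answer is $\Theta(t^2+t\log n)$ for all such functions with linear-size circuits and, when helpers are allowed, for all those with polynomial-size circuits. With helpers and any fixed $t\geq2$, it is $\Theta(\log s)$ for every such function.

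## I. Introduction

In a private computation, $n$ players hold one bit each and exchange messages over pairwise channels in order to learn $f(x_0,\ldots,x_{n-1})$. They follow the protocol, but no coalition of $t$ players may learn more than its own inputs and the output imply. Every function has such a protocol when $t<n/2$ [2], [6]. Beyond this threshold only parities and their complements do [8]. Privacy requires coin tosses, and the least total number of them is the *randomness complexity* of $f$.

For $t=1$, Kushilevitz, Ostrovsky, and Rosén [18] showed that a constant number of random bits suffices exactly when $f$ has linear-size circuits. For general $t$, Canetti et al. [4] evaluated a circuit of size $s$ with $\mathrm{poly}(t)\cdot(s/n+\log n)$ random bits. For parity, Kushilevitz and Mansour [17] gave the upper bound $O(t^2\log(n/t))$. Gál and Rosén [11] showed that parity needs $\Omega(\log n)$ bits when $t\geq 2$, and $\Omega(t\log(n/t))$ bits within a restricted class of protocols.

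The closest work to ours is that of Goyal, Ishai, and Song [13]. They proved an $\Omega(t^2)$ lower bound for parity and for symmetric functions, and matched it up to a factor polylogarithmic in $n$. They also evaluated any circuit with $O(t^2\log s)$ random bits by adding *helpers*, that is, players without inputs. For $t=1$ the factor $\log s$ is unnecessary, since two bits always suffice with helpers [10].

In this paper we close the gap for symmetric functions, and also the gap for polynomial-size circuits with helpers. Suppose that $f$ depends on all of its $n$ inputs and that $2\leq t<n/2$. If $f$ has linear-size circuits, as every symmetric function does [22], we prove that its randomness complexity is
$$\Theta(t^2+t\log n).\tag{1}$$
With helpers, (1) holds whenever $f$ has polynomial-size circuits. We also show that, in contrast with $t=1$, for every fixed $t\geq2$ the randomness complexity with helpers is proportional to the logarithm of the circuit complexity.

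Our terminology, and the goal of avoiding large fields, come from the codes over graphs of Yohananov and Yaakobi [23]. These codes store symbols on the edges of a complete graph, and a failed node erases its neighborhood. An MDS code would correct such failures, at the price of a large field. It is shown in [23] that short codes on the neighborhoods, tied together by some global constraints, can replace the MDS code over a much smaller field.

A coalition sees exactly the edges that its failure would erase, and the standard protocols pay for MDS-like codes twice. First, each of $\Theta(t)$ dealers generates $t$-wise independent symbols, which costs $\Omega(t\log(n/t))$ bits per dealer. Second, Shamir sharing puts at least $\log t$ bits on each edge. Either cost multiplies $t^2$ by a logarithm, and we remove both. We do not use the specific codes of [23]. As in [17], our codes are shown to exist by the probabilistic method and are then fixed as part of the protocol.

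Section II describes the model. Section III constructs the codes that remove the first cost. Section IV removes the second and presents the protocol. Section V proves the lower bounds and collects the tight results.

## II. Definitions and Preliminaries

We write $[n]=\{0,\ldots,n-1\}$. The $j$th unit vector is $e_j$, the coordinatewise product is $*$, and logarithms are binary. A function $f:\{0,1\}^n\to\{0,1\}$ is *nondegenerate* if it depends on every variable. Circuits consist of NAND gates of fan-in two, and $\mathrm{size}(f)$ is the least number of gates in a circuit for $f$.

There are $m\geq n$ players, identified with the nodes $v_0,\ldots,v_{m-1}$ of a complete graph with self loops. The *neighborhood* $N_i$ consists of the edges at $v_i$. The *failure set* of $T\subseteq[m]$ is $F_T=\bigcup_{i\in T}N_i$. Following [23], a *linear code over graphs* is a vector space of edge labelings. We allow the labels to be vectors.

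For $i\in[n]$, player $v_i$ holds the input $x_i$. The other players are helpers. Each player has an independent random tape. A protocol runs through a finite sequence of *slots*, each having a sender and a different receiver. The *history* of a player is the list of messages it has sent and received so far. The message in a slot may be empty, and is a function of the sender's input, tape, and history. This includes the usual synchronous model, by giving each round one slot for every ordered pair of players. At the end, every player outputs $f(x)$ with probability one. The *transcript* is the graph in which each edge is labeled by the messages exchanged along it.

**Definition 1.** A *coalition* is a set $T\subseteq[m]$ with $|T|\leq t$. A protocol is ***$t$-private*** if the following holds for every coalition $T$. Whenever $x,x'$ agree on the inputs of $T$ and $f(x)=f(x')$, the tapes of $T$ and the labels of $F_T$ have the same joint distribution on $x$ and on $x'$.

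The ***cost*** of a protocol is the maximum total number of tape bits read in an execution. The least cost of a $t$-private protocol for $f$ with $m$ players is denoted by $R_t(f,m)$. We set $R_t(f)=R_t(f,n)$ and $R_t^*(f)=\min_m R_t(f,m)$.

In a protocol of cost $R$, a transcript that is possible on $x$ has probability at least $2^{-R}$. Hence every input has at most $2^R$ possible transcripts. The next example shows the form of our privacy proof.

**Example 1.** To compute parity, let every two players share a random bit. Each player announces the sum of its input and its shared bits. Flipping two inputs $x_i,x_j$ outside $T$ is compensated by flipping the label of $(v_i,v_j)$, which is not in $F_T$. Thus a change of the input is absorbed by adding a graph that vanishes on the failure set.

## III. Codes that Hide from Failed Nodes

Throughout Sections III and IV we assume that $1\leq t<m/2$, and we set $\ell=2t+1$ and $q=2^{12}$. All vector spaces are finite dimensional over $\mathbb F_q$. The players $v_0,\ldots,v_{\ell-1}$ are called *dealers*, and only they will toss coins.

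A *dealing scheme* consists of a space $A$ of *dealings*, a space $X$ of *outcomes*, and linear maps
$$\delta_i:A\to\mathbb F_q^{\mu}\quad(i\in[m]),\qquad M_d:A\to X\quad(d\in[\ell]).$$
A dealer that holds $a\in A$ sends $\delta_i(a)$ to $v_i$.

Given subspaces $A_0,\ldots,A_{\ell-1}\subseteq A$, we regard $\mathcal C=A_0\times\cdots\times A_{\ell-1}$ as a linear code over graphs. In the graph $G=(a_0,\ldots,a_{\ell-1})$, the loop at $v_d$ carries $a_d$ and the edge $(v_d,v_i)$ carries $\delta_i(a_d)$. An edge between two dealers carries both of their messages. Thus $A_d$ is a code on the neighborhood of $v_d$. The outcome of $G$ is
$$r(G)=\sum_{d\in[\ell]}M_d(a_d).$$
Let $A^T=\bigcap_{i\in T}\ker\delta_i$. Then $G$ vanishes on $F_T$ exactly when $a_d\in A^T$ for all $d$, and $a_d=0$ for $d\in T$.

**Definition 2.** A ***target*** for a coalition $T$ is a pair $(Z_T,\Lambda_T)$, where $Z_T$ is a subspace of $X$ and $\Lambda_T$ is a space of linear forms on $X$.

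The target is ***spread*** if, for every $\chi\in\Lambda_T$ that is not identically zero on $Z_T$, there are at least $\ell/3$ dealers $d\notin T$ for which $\chi M_d$ is not identically zero on $A^T$.

The code $\mathcal C$ ***hides*** the target if, for every $\Delta\in Z_T$, there is a graph $H\in\mathcal C$ that vanishes on $F_T$ and satisfies $\chi(r(H))=\chi(\Delta)$ for all $\chi\in\Lambda_T$.

In the application, $Z_T$ contains the shifts needed to absorb a change of the input, and $\Lambda_T$ contains the quantities on which the shift must be exact.

**Theorem 3.** *Suppose that every coalition $T$ is given a spread target with $\dim\Lambda_T\leq D$. Then there is one code $\mathcal C$ that hides all of these targets, in which every $A_d$ has dimension at most*
$$k=\mu t+\big\lceil 3D/\ell+2\log(m+1)\big\rceil .$$

*Proof:* Let $A_d$ be the image of a uniformly random linear map $J_d:\mathbb F_q^k\to A$, chosen independently for each $d$. Fix $T$ and a form $\chi\in\Lambda_T$ that is not identically zero on $Z_T$. Let $d$ be one of the dealers provided by Definition 2.

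The maps $\delta_i$ with $i\in T$ have at most $\mu t$ coordinates in total, and $\chi M_d$ is not in their span. Therefore $\chi M_dJ_d$ is a uniformly random form on $\mathbb F_q^k$, independent of the maps $\delta_iJ_d$ with $i\in T$. It lies in the span of their coordinates with probability at most $q^{\mu t-k}$. If it does not, there is $a\in A_d\cap A^T$ with $\chi(M_d(a))\neq0$. The graph $H$ with $a_d=a$ and all other dealings zero then vanishes on $F_T$, and $\chi(r(H))\neq 0$.

By independence, the probability that no such graph exists is at most $q^{(\mu t-k)\ell/3}$. There are at most $(m+1)^tq^D$ pairs $(T,\chi)$, and
$$(k-\mu t)\ell/3>D+t\log(m+1).$$
Hence some choice of the maps $J_d$ works for all pairs.

Fix this choice, and let $V_T$ be the space of outcomes of the graphs in $\mathcal C$ that vanish on $F_T$. We have shown that every $\chi\in\Lambda_T$ that vanishes on $V_T$ also vanishes on $Z_T$. Equivalently, under the evaluation map from $X$ to the dual space of $\Lambda_T$, the image of $Z_T$ is contained in the image of $V_T$. This is the hiding property. ∎

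Note that a coalition may defeat any single neighborhood code. It cannot defeat $\ell/3$ of them together, because the number of coalitions is too small.

## IV. Private Protocols for Circuits

In this section we present the protocol. Multiplication at the threshold $\ell=2t+1$ will use Shamir sharing over a field $\mathbb K$ of size $2^{\Theta(t)}$. However, no edge will carry an element of $\mathbb K$. A player assembles its share from a constant number of bits on each of $\ell$ edges of its neighborhood.

We use several known tools: random masks on the wires [1], committees [4], extraction of many sharings from one sharing per dealer [9], sharing an element of an extension field by an algebraic geometry code [7], and reverse multiplication-friendly embeddings [5], [20]. Producing the shares of one scheme inside a packed sharing of another adapts an idea of [14]. The following claim collects the algebra that we need.

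**Claim 1.** *There are an integer $b=O(1)$ and an extension $\mathbb K$ of $\mathbb F_q$ of degree $O(\ell)$ with $|\mathbb K|>\ell$, for which the following holds. Put $\Sigma=\mathbb F_q^b$. There are a linear code $C\subseteq\Sigma^\ell$, linear maps*
$$\pi:\Sigma^\ell\to\mathbb K,\qquad \varepsilon:\mathbb K\to\Sigma^\ell,\qquad \varphi:\mathbb F_q^\ell\to\mathbb K,\qquad\psi:\mathbb K\to\mathbb F_q^\ell,$$
*and a $2\ell\times b\ell$ matrix $E$ over $\mathbb F_q$, with these properties.*

*(a) $\pi(\varepsilon(\alpha)*c)=\alpha\,\pi(c)$ for all $\alpha\in\mathbb K$ and $c\in C$.*

*(b) For all $\alpha\in\mathbb K$ and $U\subseteq[\ell]$ with $|U|\leq t$, some $c\in C$ vanishes on the blocks in $U$ and has $\pi(c)=\alpha$.*

*(c) $\psi(\varphi(y)\varphi(y'))=y*y'$ for all $y,y'\in\mathbb F_q^\ell$. In particular, $\varphi$ is injective.*

*(d) For every nonzero $y\in\mathbb F_q^{2\ell}$, the word $yE\in\Sigma^\ell$ has fewer than $\ell/6$ zero blocks.*

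*Proof:* Let $\gamma$ be the least power of $64$ with $\gamma\geq\ell$. The tower of Garcia and Stichtenoth [12] contains a function field over $\mathbb F_q=\mathbb F_{64^2}$ with genus less than $\gamma$ and at least $63\gamma$ rational places. A function field of genus $g$ has places of every degree at least $4g+3$ [21, Cor. 5.2.10]. So there is a place $Q$ of degree $7\gamma$, and we let $\mathbb K$ be its residue field.

Set $b=\lceil40\gamma/\ell\rceil$. Then $b\leq2560$ and $40\gamma\leq b\ell\leq41\gamma$. Choose a rational place $P_\infty$ and $\ell$ disjoint blocks of $b$ further rational places. Let $\mathrm{ev}$ denote evaluation at these $b\ell$ places.

Let $L(j)$ be the Riemann–Roch space of $jP_\infty$. Consider evaluating $L(j)$ at a set of places of total degree $h$ that excludes $P_\infty$. This map is injective if $j<h$. By the Riemann–Roch theorem it is surjective if $j\geq h+2\gamma$.

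Let $C=\mathrm{ev}(L(bt+9\gamma))$. Since $bt+18\gamma<b\ell$, we may define $\pi(\mathrm{ev}(\theta))=\theta(Q)$ for $\theta\in L(bt+18\gamma)$, and extend $\pi$ linearly to $\Sigma^\ell$. Choose $\theta_\alpha\in L(9\gamma)$ with $\theta_\alpha(Q)=\alpha$, linearly in $\alpha$, and set $\varepsilon(\alpha)=\mathrm{ev}(\theta_\alpha)$. Then (a) follows by multiplying functions, and (b) follows from surjectivity.

For (c), fix $\ell$ rational places other than $P_\infty$. Interpolate $y$ on these places by a function in $L(3\gamma)$, linearly in $y$, and let $\varphi(y)$ be its value at $Q$. Evaluation at $Q$ is injective on $L(6\gamma)$. So we can choose $\psi$ to map $\theta(Q)$ to the values of $\theta$ at the $\ell$ places, for every $\theta\in L(6\gamma)$.

For (d), note that $\dim L(3\gamma)>2\gamma\geq2\ell$. Let the rows of $E$ be the evaluations of $2\ell$ independent functions in $L(3\gamma)$. A nonzero combination of them has at most $3\gamma$ zeros, and thus at most $3\gamma/b\leq3\ell/40$ zero blocks. ∎

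Fix a circuit for $f$ with $s$ gates. Its *wires* are its inputs and its gates. We denote the value of wire $w$ on input $x$ by $x_w\in\{0,1\}\subseteq\mathbb F_q$, and the output gate by $o$. A gate $g$ with incoming wires $g',g''$ satisfies $x_g=1+x_{g'}x_{g''}$.

After adding fewer than $\ell$ dummy gates, we split the gates arbitrarily into ordered *batches* of size $\ell$. We form $\lfloor m/\ell\rfloor$ disjoint ordered *committees* of $\ell$ players and distribute the batches evenly among them. Each committee gets at most $\sigma=O(1+s/m)$ batches. By *member $u$ of $B$* we mean the $u$th player in the committee of batch $B$. The *owner* of the $j$th gate of $B$ is member $j$ of $B$, and the owner of input wire $i$ is $v_i$.

For a vector $\lambda$ indexed by the wires, define three vectors in $\mathbb F_q^\ell$ by
$$\lambda^{B,1}=(\lambda_{g'})_{g\in B},\qquad\lambda^{B,2}=(\lambda_{g''})_{g\in B},\qquad\lambda^{B,3}=(\lambda_{g})_{g\in B}.$$
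We use two kinds of dealing schemes, both with $\mu=O(\sigma)$.

*The mask scheme.* A dealing consists of a vector $\lambda$ over $\mathbb F_q$, indexed by the wires and satisfying $\lambda_o=0$, together with words $c^{B,h}\in C$ such that
$$\pi(c^{B,h})=\varphi(\lambda^{B,h})\qquad\text{for every batch }B\text{ and }h=1,2,3.\tag{2}$$
For $i\in[n]$, player $v_i$ receives $\lambda_i$. Member $u$ of $B$ receives the $u$th block of each $c^{B,h}$. The outcome is the sum of the $\ell$ dealings, so $X=A$ and every $M_d$ is the identity.

*The pool scheme of a linear code $K\subseteq\Sigma^\ell$.* A dealing $a$ consists of $b$ words $a^{B,0},\ldots,a^{B,b-1}\in K$ for every batch $B$. Member $u$ of $B$ receives their $u$th blocks. The outcome consists, for every $B$, of the $2\ell$ *pool words*
$$\sum_{d\in[\ell]}\sum_{i\in[b]}E_{j,(d,i)}\,a_d^{B,i}\in K,\qquad j\in[2\ell].$$

In both schemes, member $u$ of $B$ can compute the $u$th block of every outcome word that belongs to $B$. For a coalition $T$, let $U_B\subseteq[\ell]$ be the set of members of $B$ that are in $T$. In the mask scheme we take $Z_T=A^T$. In a pool scheme, $Z_T$ consists of all families of pool words in which the words of each batch $B$ vanish on $U_B$.

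**Claim 2.** *With these spaces $Z_T$, every target $(Z_T,\Lambda_T)$ is spread.*

*Proof:* In the mask scheme, every dealer outside $T$ has the required property, and there are more than $\ell/2$ of them.

In a pool scheme, write $\chi$ as a sum of forms $\chi_{B,j}$, one for each pool word. If $\chi$ is not identically zero on $Z_T$, there are a batch $B$ and a word $z\in K$ vanishing on $U_B$ such that $y=(\chi_{B,j}(z))_{j\in[2\ell]}$ is nonzero. By Claim 1(d), more than $\ell-t-\ell/6>\ell/3$ dealers $d\notin T$ have an index $i$ with $(yE)_{(d,i)}\neq0$. The dealing $a$ whose only nonzero word is $a^{B,i}=z$ lies in $A^T$, and $\chi(M_d(a))=(yE)_{(d,i)}$. ∎

Fix distinct nonzero elements $\alpha_0,\ldots,\alpha_{\ell-1}\in\mathbb K$. The protocol uses the following four schemes and targets. Surplus pool words are ignored.

1. The mask scheme, whose outcome we denote by $\lambda$ and $c^{B,h}$. Let $W_T$ consist of the wires $g,g',g''$ for all gates $g$ in batches with $U_B\neq\emptyset$. The space $\Lambda_T$ is spanned by the $\lambda_w$ with $w\in W_T$.
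2. The pool scheme of $C$, which supplies words $\rho^{B,h,k}$ for $h=1,2$ and $1\leq k\leq t$. The space $\Lambda_T$ is spanned by the $\mathbb F_q$-coordinates of $\sum_k\pi(\rho^{B,h,k})\alpha_j^k$, over all $B$, $h$, and $j\in U_B$.
3. The pool scheme of $\ker\pi$, which supplies words $z^{B,h,j}$ for $h=1,2$ and $j\in[\ell]$. The space $\Lambda_T$ is spanned by all coordinates of the words with $j\in U_B$.
4. The pool scheme of the zero-sum code in $\mathbb F_q^\ell$, embedded in $\Sigma^\ell$ by padding each block with zeros. It supplies words $\zeta^{B,j}$ for $j\in[\ell]$. The space $\Lambda_T$ is spanned by all coordinates of the words with $j\in U_B$.

There are at most $\sigma t$ pairs $(B,j)$ with $j\in U_B$, and each accounts for $O(\ell)$ forms. So $\dim\Lambda_T=O(\sigma t\ell)$ in all four cases. By Theorem 3 and Claim 2, there are codes $\mathcal C_1,\ldots,\mathcal C_4$ that hide these targets and have
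$$\dim\mathcal C_i=O(\sigma t^2+t\log m).\tag{3}$$

**Construction 1.** The protocol has four steps.

*Step 1.* The dealers choose independent uniform graphs $G_i\in\mathcal C_i$ for $i=1,\ldots,4$. Each dealer picks its own four dealings and sends the corresponding labels.

*Step 2.* For every batch $B$ and $h=1,2$, consider the polynomial over $\mathbb K$ given by
$$p^{B,h}(Y)=\varphi(\lambda^{B,h})+\sum_{k=1}^t\pi(\rho^{B,h,k})Y^k .$$
For all $u,j\in[\ell]$, member $u$ sends to member $j$ the $u$th block of
$$\Big(c^{B,h}+\sum_{k=1}^t\varepsilon(\alpha_j^k)*\rho^{B,h,k}\Big)+z^{B,h,j}.\tag{4}$$
Member $j$ applies $\pi$ to this word. By (2) and Claim 1(a), it obtains $p^{B,h}(\alpha_j)$.

*Step 3.* For every $g\in B$, the members locally compute additive shares of $\lambda_{g'}$, $\lambda_{g''}$, $\lambda_g$, and $\lambda_{g'}\lambda_{g''}$. By (2) and the injectivity of $\varphi$, each of the first three is a fixed linear form in some $c^{B,h}$. The share of member $u$ is the contribution of the $u$th block to this form.

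For the product, $p^{B,1}p^{B,2}$ has degree at most $\ell-1$. Let $\kappa_u$ be the Lagrange coefficients for evaluation at zero from the points $\alpha_u$. By Claim 1(c),
$$\lambda^{B,1}*\lambda^{B,2}=\sum_{u\in[\ell]}\psi\big(\kappa_u\,p^{B,1}(\alpha_u)\,p^{B,2}(\alpha_u)\big),$$
and member $u$ takes its shares from the $u$th summand.

*Step 4.* The owner of each wire $w$ learns $y_w=x_w+\lambda_w$. The owner of an input already knows this value. The gates are handled in topological order, as follows.

Let $g$ be the $j$th gate of $B$. The owners of $g'$ and $g''$ send $y_{g'}$ and $y_{g''}$ to all members of $B$. Using Step 3, member $u$ computes an additive share $\xi^g_u$ of
$$y_{g'}\lambda_{g''}+y_{g''}\lambda_{g'}+\lambda_{g'}\lambda_{g''}+\lambda_g,$$
and sends to member $j$ the $u$th entry of
$$\xi^g+\zeta^{B,j}.\tag{5}$$
Member $j$ adds these entries to $1+y_{g'}y_{g''}$. Since the characteristic is two, the result is $1+(y_{g'}+\lambda_{g'})(y_{g''}+\lambda_{g''})+\lambda_g=y_g$. At the end, the owner of $o$ sends $y_o=f(x)$ to all players.

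**Theorem 4.** *For $1\leq t<m/2$, Construction 1 is a $t$-private protocol for $f$ that communicates $O(t(s+m))$ bits. It shows that*
$$R_t(f,m)=O\big(t^2(1+s/m)+t\log m\big).$$

*Proof:* Correctness was verified in the construction, and the cost follows from (3). The protocol sends $O(\ell^2)$ bits per batch, $O(\ell)$ bits per input, and $O(m)$ bits to announce the output. This gives the communication bound.

For privacy, fix a coalition $T$ and inputs $x,x'$ as in Definition 1. We find graphs $H_i\in\mathcal C_i$ vanishing on $F_T$, such that $T$ has the same view in the run on $x$ with $(G_i)$ and in the run on $x'$ with $(G_i+H_i)$.

*The graph $H_1$.* Let $\eta_w=x_w+x'_w$. Then $\eta_o=0$, and $\eta_i=0$ for every input owned by $T$. By Claim 1(b), we can complete $\eta$ to a dealing in $Z_T=A^T$, using words that vanish on the sets $U_B$. Since $\mathcal C_1$ hides its target, there is a graph $H_1$ that adds $\eta_w$ to $\lambda_w$ for every $w\in W_T$. Hence $y_w$ is the same in both runs for every $w\in W_T$.

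*The graph $H_2$.* For every $B$ and $h=1,2$, the polynomial
$$\varphi(\eta^{B,h})\prod_{j\in U_B}(1-Y/\alpha_j)$$
has degree at most $t$. By Claim 1(b), for $1\leq k\leq t$ its coefficient of $Y^k$ is the image under $\pi$ of a word in $C$ that vanishes on $U_B$. These words, taken as shifts of the $\rho^{B,h,k}$, form an element of $Z_T$. Let $H_2$ realize this shift on $\Lambda_T$.

For $j\in U_B$, the graphs $H_1$ and $H_2$ together change $p^{B,h}(\alpha_j)$ by the value of the above polynomial at $\alpha_j$, which is zero. Hence $p^{B,h}(\alpha_j)$ is the same in both runs.

*The graph $H_3$.* Let $j\in U_B$, and compare the bracketed word of (4) in the two runs. The difference lies in $\ker\pi$, because $p^{B,h}(\alpha_j)$ is unchanged. It vanishes on $U_B$, because $H_1$ and $H_2$ vanish on $F_T$. Take these differences as shifts of the words $z^{B,h,j}$ with $j\in U_B$, and take zero for the other words. This is an element of $Z_T$, and we let $H_3$ realize it on $\Lambda_T$. Then every word (4) received by $T$ is the same in both runs.

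*The graph $H_4$.* Let $j\in U_B$, and let $g$ be the $j$th gate of $B$. The entries of $\xi^g$ sum to $y_g+1+y_{g'}y_{g''}$, which is unchanged since $g,g',g''\in W_T$. For $u\in U_B$, the entry $\xi_u^g$ is determined by $y_{g'}$, $y_{g''}$, the $u$th blocks of the $c^{B,h}$, and the values $p^{B,h}(\alpha_u)$. All of these are unchanged.

So the difference between the two versions of $\xi^g$ has sum zero and vanishes on $U_B$. As in the previous case, there is a graph $H_4$ that makes every word (5) received by $T$ the same in both runs.

Since every $H_i$ vanishes on $F_T$, the tapes of $T$ and its messages in Step 1 are unchanged. Afterwards $T$ receives only words of the forms (4) and (5), values $y_w$ with $w\in W_T$, and the output. Thus its entire view is unchanged.

Finally, $H_1$ and $H_2$ do not depend on the random graphs. The bracketed words in (4) and the vectors $\xi^g$ do not depend on $G_3$ or $G_4$, so $H_3$ and $H_4$ can be chosen as functions of $(G_1,G_2)$. Therefore $(G_i)\mapsto(G_i+H_i)$ is a permutation of $\mathcal C_1\times\cdots\times\mathcal C_4$. It preserves the uniform distribution, which proves privacy. ∎

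## V. Lower Bounds and Optimality

In this section $f$ is nondegenerate and $2\leq t<n/2$. We fix an arbitrary $t$-private protocol for $f$ of cost $R$, with any number of helpers. We begin by showing that each neighborhood determines the input of its node.

**Claim 3.** *For $j\in[n]$, any two executions with the same labels on $N_j$ have the same value of $x_j$.*

*Proof:* Suppose that a labeling $h$ of $N_j$ occurs with input and tape $(0,\omega)$ at $v_j$, and also with $(1,\omega')$. Take any execution in which $N_j$ is labeled by $h$, and give $v_j$ either of these two pairs. By induction on the slots no message changes, so the other players keep their output.

Hence the set $I$ of inputs on which $h$ is possible is closed under flipping $x_j$, and $f(x)=f(x+e_j)$ for $x\in I$. Take $x\in I$. As $f$ is Boolean and depends on $x_j$, there is an input $y$ with $f(x)=f(y)\neq f(y+e_j)$. Flipping $x_j$ if necessary, we may assume that $x_j=y_j$. Privacy against $\{j\}$ now gives $y\in I$, a contradiction. ∎

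The first bound follows the argument of Goyal, Ishai, and Song [13], which we extend to all nondegenerate functions.

**Lemma 5.** $R\geq t(t+1)/2$.

*Proof:* We use the following fact. If a nonzero real function on a finite product set has zero marginals on every set of at most $d$ coordinates, then it is positive on at least $2^d$ points. For $d=0$ this holds because its sum is zero. For $d>0$, choose a coordinate that is not constant on the support. Fixing it to two suitable values gives two nonzero functions that satisfy the hypothesis for $d-1$, and the fact follows by induction.

Next, after renaming the input players, we find an input $x$ with the following property. For every $j\in[t]$ and every coalition $S\not\ni j$, there is an input $x^{j,S}$ that agrees with $x$ on $S$, differs from $x$ at $j$, and has the same value of $f$.

Call a coordinate *sensitive* at an input if flipping it changes $f$. If some input has $t$ insensitive coordinates, take it as $x$, name these coordinates $0,\ldots,t-1$, and let $x^{j,S}=x+e_j$. Otherwise every input has at least $n-t+1\geq t+2$ sensitive coordinates, and we take any $x$. If $f(x+e_j)=f(x)$, we again use $x+e_j$. If not, we use $x+e_j+e_i$, where $i\notin S\cup\{j\}$ is sensitive at $x+e_j$.

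Now fix $j\in[t]$ and a labeling $h$ of $F_{[j]}$ that is possible on $x$. For a labeling $u$ of the edges $(v_j,v_i)$ with $i>j$, let $P(u)$ be the probability that both $h$ and $u$ occur on $x$. Let $P'(u)$ be the same probability on $x'=x^{j,[j]}$. By Claim 3, $P$ and $P'$ have disjoint supports.

Let $S\supseteq[j]$ be a coalition that does not contain $j$. Consider the joint distribution of the labels of $F_{[j]}$ and of the edges from $v_j$ to $S$. It is the same on $x$ and $x^{j,S}$, by privacy against $S$. It is also the same on $x^{j,S}$ and $x'$, by privacy against $[j+1]$. So $P-P'$ has zero marginals on every set of at most $t-j$ edges.

By the fact above, $h$ extends to at least $2^{t-j}$ labelings of $F_{[j+1]}$ that are possible on $x$. Multiplying over $j\in[t]$, we find that $x$ has at least $2^{t(t+1)/2}$ possible transcripts. ∎

For the second bound, write $\beta(g,a)=\sum_{i\leq a}\binom gi$. The recursion in the proof resembles those used to bound the dimension of low-degree polynomials on subsets of the cube [3], [15].

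**Lemma 6.** $2^{R+1}\geq\beta(\lfloor n/4\rfloor,\lfloor t/2\rfloor)$.

*Proof:* Fix all the tapes, and simulate the protocol slot by slot with a decision tree. The tree queries $x_j$ at the first slot in which the message of $v_j$, given its history, differs for the two values of $x_j$. If a path never queried $x_j$, two inputs differing at $j$ would have the same transcript. So by Claim 3 every path queries all $n$ variables.

For $O\subseteq[m]$, call a query of $x_j$ *visible* if $j\notin O$ and the receiver of its slot is in $O$. For a uniformly random $O$, each query is visible with probability $1/4$. We can therefore fix $O$, and the inputs of the players in $O$, so that a uniformly random input in the remaining subcube $I$ has at least $n/4$ visible queries in expectation. We restrict the tree to $I$.

Let $\mathcal W_a$ be the real space of functions of the transcript spanned by products of at most $a$ indicators of the form "slot $\tau$ carries message $M$", where the receiver of $\tau$ is in $O$. With the tapes fixed, each member of $\mathcal W_a$ induces a function of the input. For a vertex $u$ of the tree, let $I_u$ be the set of inputs in $I$ that reach $u$. Let $d(u,a)$ be the dimension of the space induced by $\mathcal W_a$ on $I_u$. We claim that
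$$d(u,a)\geq\mathbb E_{x\in I_u}\,\beta(g_u(x),a),\tag{6}$$
where $g_u(x)$ counts the visible queries on the path of $x$ from $u$ onward.

We prove (6) by induction from the leaves. If $u$ is a leaf or $a=0$, the right side is $1$ and the constant function suffices. If the query at $u$ is not visible, we use that $d(u,a)$ is at least the corresponding dimension at each child.

Suppose that the query at $u$ is visible, and let $u_0,u_1$ be its children. Some indicator $e\in\mathcal W_1$ equals $0$ on $I_{u_0}$ and $1$ on $I_{u_1}$. The kernel of the restriction from $I_u$ to $I_{u_0}$ contains the functions induced by $e\,\mathcal W_{a-1}$. Hence
$$d(u,a)\geq d(u_0,a)+d(u_1,a-1).$$
The same holds with the children exchanged. Averaging the two inequalities and using $\beta(g+1,a)=\beta(g,a)+\beta(g,a-1)$ proves (6).

The function $\beta(\cdot,a)$ is nondecreasing and convex on the nonnegative integers. So the dimension at the root is at least $\beta(\lfloor n/4\rfloor,a)$.

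Now take $a=\lfloor t/2\rfloor$ and $w\in\mathcal W_a$. Each term in the expansion of $w^2$ depends only on messages received by at most $t$ players of $O$. By privacy, the expectation of $w^2$ over random tapes is constant on each of the sets $I\cap f^{-1}(0)$ and $I\cap f^{-1}(1)$.

Pick one input from each of these sets that is nonempty. The chosen inputs have at most $2^{R+1}$ possible transcripts in total. If $w$ vanishes on those transcripts, then $w^2$ has expectation zero on every input in $I$. So $w$ induces the zero function on $I$. The dimension at the root is therefore at most $2^{R+1}$. ∎

The third bound turns a protocol into a circuit. Unlike the conversion in [18], it is independent of the number of players. By [10], this is impossible for $t=1$.

**Lemma 7.** $\mathrm{size}(f)=O(D^3\log D)$, *where* $D=n^22^{R+1}$.

*Proof:* A *history indicator* is the indicator that a given player has a given history after a given slot. We include the constant $1$, which corresponds to the empty histories at the start. Let $\mathcal W$ be the real span of these indicators.

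For $w\in\mathcal W$, each term of $w^2$ involves at most two players. By privacy, on each set $f^{-1}(c)$ the expectation of $w^2$ agrees with a multilinear polynomial in $x$ of degree at most two. These polynomials form a space of dimension at most $n^2$. So $f^{-1}(c)$ has a subset of at most $n^2$ inputs such that any of these polynomials that vanishes on the subset vanishes on all of $f^{-1}(c)$.

The inputs in the two subsets have at most $D$ possible transcripts in total. If $w$ vanishes on those transcripts, it vanishes on every possible transcript. Hence, once we fix the tapes, the history indicators span a space of functions of $x$ of dimension at most $D$.

Choose a basis of this space greedily from the history indicators, in the order of the slots, starting with the constant $1$. Consider a basis function selected at a slot with sender $v_j$. It extends an earlier history by some message $M$, so it has the form
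$$e\cdot\big((1-x_j)g_0+x_jg_1\big).$$
Here $e$ is the indicator of the earlier history. The function $g_c$ is the sum of the indicators of the histories of $v_j$, just before this slot, on which it sends $M$ when its input is $c$. If $v_j$ is a helper, the second factor is a single such sum.

Each of $e,g_0,g_1$ takes values in $\{0,1\}$ and is a real linear combination of earlier basis functions. Comparing this combination with $1/2$ expresses it as a threshold function of at most $D$ bits that were already computed. Every threshold function of $D$ bits has integer weights of $O(D\log D)$ bits [19], and thus a circuit of size $O(D^2\log D)$.

So all basis functions can be computed with $O(D^3\log D)$ gates. The output of $v_0$ is a function of $x_0$ and its final history, and is computed in the same way. ∎

**Theorem 8.** *For every nondegenerate $f$ and all $2\leq t<n/2$,*
$$R_t(f)\geq R_t^*(f)=\Omega\big(t^2+t\log n+\log\mathrm{size}(f)\big).$$

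*Proof:* Lemma 5 gives $R=\Omega(t^2)$. If $n<\max\{t^2,256\}$, then $\log n=O(t)$, so $R=\Omega(t\log n)$ as well. Otherwise put $a=\lfloor t/2\rfloor\geq t/3$. By Lemma 6,
$$2^{R+1}\geq\big(\lfloor n/4\rfloor/a\big)^a\geq\big(n/(4t)\big)^a\geq n^{t/12},$$
and again $R=\Omega(t\log n)$. Lemma 7 then gives $\log\mathrm{size}(f)=O(R+\log n)=O(R)$. ∎

Combining the upper and lower bounds gives our main result.

**Theorem 9.** *Let $f:\{0,1\}^n\to\{0,1\}$ be nondegenerate, and let $2\leq t<n/2$.*

*(a) If $\mathrm{size}(f)=O(n)$, then $R_t(f)=\Theta(t^2+t\log n)$. This applies to AND, majority, and every other nonconstant symmetric function.*

*(b) If $\mathrm{size}(f)=n^{O(1)}$, then $R^*_t(f)=\Theta(t^2+t\log n)$.*

*(c) If $t$ is fixed, then $R_t^*(f)=\Theta(\log\mathrm{size}(f))$. In particular, $f$ has polynomial-size circuits if and only if $R_t^*(f)=O(\log n)$.*

*Proof:* The lower bounds follow from Theorem 8. For the upper bounds, apply Theorem 4 with $m=n$ in (a), and with $m=n+\mathrm{size}(f)$ in (b) and (c). In (c) we also use $\mathrm{size}(f)\geq n-1$, which holds by nondegeneracy. ∎

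The condition $t\geq2$ is necessary, since AND has a $1$-private protocol of constant cost [16]. Our bounds need not match for circuits of superlinear size without helpers, or for circuits of superpolynomial size when $t$ grows. We leave these cases open, together with the problem of making the codes of Theorem 3 explicit.
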